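\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{The supercritical percolated hypercube is weakly even-pancyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The percolated hypercube $Q^d_p$ is obtained from the $d$-dimensional binary cube by keeping every edge independently with probability $p$. Anastos, Diskin, Erde, Kang, Krivelevich and Lichev asked whether, for large $pd$, this graph is typically weakly even-pancyclic, that is, whether it has a cycle of every even length between $4$ and the length of its longest cycle. We prove that this holds for $p=c/d$ with any constant $c>1$, and more generally whenever $1+\varepsilon\le pd\le\frac1{20}\log d$. The proof follows an idea of Friedman and Krivelevich: a long path is closed at a prescribed position through a structure that avoids it. To reach the exact length of a longest cycle without knowing its value, we show that the closing structure can be planted with a negligible change in the distribution of $Q^d_p$, and that some longest cycle can be shortened by two at many different places.
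\end{abstract}

\section{Introduction}

Roughly speaking, a graph is weakly pancyclic if its set of cycle lengths has no gaps. One expects random graphs to behave in this way, unless parity or a shortage of short cycles prevents it. We consider this phenomenon for bond percolation on the hypercube. The hypercube $Q^d$ has vertex set $\{0,1\}^d$, and two vertices are adjacent if they differ in exactly one coordinate. Its random subgraph $Q^d_p$ keeps every edge independently with probability $p$. Since $Q^d$ is bipartite, the relevant notion is the following.

\begin{defn*}
Let $L(G)$ denote the \textit{circumference} of a graph $G$, the length of a longest cycle in $G$. A bipartite graph $G$ is \textit{weakly even-pancyclic} if it contains a cycle of length $\ell$ for every even $\ell\in[4,L(G)]$.
\end{defn*}

The corresponding question for the binomial random graph has a long history. Cooper and Frieze \cite{CF} proved that $G(n,p)$ becomes pancyclic at the threshold for Hamiltonicity. For $p=c/n$, Alon, Krivelevich and Lubetzky \cite{AKL} showed that for almost every large $c$, typically all lengths from any function tending to infinity up to $(1-o(1))$ times the circumference occur. Anastos \cite{A1} reached the circumference itself for large $c$, using a structural description of the longest cycles.

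Progress for the hypercube is more recent. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved that a giant component appears at $p=1/d$, and Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus \cite{CEGKO} located the threshold for Hamiltonicity at $p=1/2$. For $p=(1+\varepsilon)/d$, Erde, Kang and Krivelevich \cite{EKK} found a cycle of length $\Omega(2^d/(d^2\log d))$, and Anastos \cite{A2} recently showed that the circumference is $\Theta(\varepsilon^22^d)$ when $\varepsilon$ is a small constant. Anastos, Diskin, Erde, Kang, Krivelevich and Lichev \cite{ADEKKL1} found a cycle of length $(1-\delta)2^d$ for $p=c/d$ and $c\ge c_0(\delta)$. In the work closest to ours \cite{ADEKKL2}, the same authors proved that for $c\geq c_0(\delta)$ typically all even lengths in $[4,(1-\delta)2^d]$ occur. They asked whether $Q^d_p$ is in fact typically weakly even-pancyclic when $pd$ is sufficiently large.

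The difficulty lies in the lengths just below the circumference. The usual way to obtain a prescribed length is to find a long cycle first and then sprinkle more random edges. Sprinkling may increase the circumference, so the largest lengths remain uncovered. An asymptotic formula for the circumference would not help either, since the question concerns every single length. Why should there be a cycle with exactly two vertices fewer than a longest one?

\subsection*{Our results}

We answer the question for $p=c/d$, and it turns out that $c$ need not be large.

\begin{thm}
Let $\varepsilon>0$ be fixed and let $\frac{1+\varepsilon}{d}\le p\le\frac{\log d}{20d}$. Then with high probability $Q^d_p$ is weakly even-pancyclic.
\end{thm}

Thus, for constant $pd$, the theorem covers the whole supercritical regime. It turns any lower bound on the circumference into a statement about all smaller even lengths. For example, together with \cite{A2} it gives all even lengths up to $\Theta(\varepsilon^22^d)$ for $p=(1+\varepsilon)/d$ and small $\varepsilon$, and together with \cite{ADEKKL1} it recovers the main result of \cite{ADEKKL2}. We do not treat values of $pd$ above $\frac1{20}\log d$.

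Theorem 1 is the combination of three statements. The first is the main one.

\begin{thm}
Let $\varepsilon>0$ be fixed and let $\frac{1+\varepsilon}{d}\le p\le\frac{\log d}{20d}$. Then with high probability $Q^d_p$ contains a cycle of length $\ell$ for every even $\ell\in\left[2^d/d^4,L(Q^d_p)\right]$.
\end{thm}

The other two deal with shorter cycles. They were proved in \cite{ADEKKL2} for large $pd$.

\begin{thm}
Let $\varepsilon>0$ be fixed and let $p\ge\frac{1+\varepsilon}{d}$. Then with high probability $Q^d_p$ contains a cycle of length $\ell$ for every even $\ell\in\left[d^{15},2^d/d^4\right]$.
\end{thm}

\begin{thm}
Let $\varepsilon>0$ be fixed and let $p\ge\frac{1+\varepsilon}{d}$. Then with high probability $Q^d_p$ contains a cycle of length $\ell$ for every even $\ell\in\left[4,d^{15}\right]$.
\end{thm}

Our starting point is the argument of Friedman and Krivelevich \cite{FK} for cycle lengths in expanders. They set aside a breadth first search tree of small depth, find a long path that avoids it, and use trees to return from any prescribed position on the path to its beginning. The position then determines the length of the cycle, up to a small additive error. We use this scheme almost literally for Theorem 3.

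For Theorem 2 the path has to be an arc of a longest cycle, so nothing can be set aside in advance. We reverse the order: we choose the cycle first, and then plant short random paths, some of which run through isolated vertices and take over the role of the tree. So few paths are planted that the distribution of the graph hardly changes. It follows that the circumference hardly changes either. Finally, a switching argument shows that some longest cycle passes through many $4$-cycles the long way round. These absorb both the additive error and the increase in the circumference.

Theorems 2, 3 and 4 are proved in Sections 2, 3 and 4, respectively.

\subsection*{Notation and terminology}

Throughout, $n=2^d$. We identify $V(Q^d)$ with $\mathbb F_2^d$ and write $e_1,\dots,e_d$ for the standard basis. Distances are Hamming distances unless another graph is specified. The length of a path is its number of edges. Edges of $Q^d$ that belong to the random subgraph are called \textit{open}. An event holds with high probability (whp) if its probability tends to $1$ as $d\to\infty$. We always assume that $d$ is sufficiently large and, without loss of generality, that $\varepsilon<1$. Logarithms are natural unless a base is shown, and inessential rounding is omitted.

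\section{There are no gaps below the circumference}

This section is devoted to Theorem 2, and we assume throughout it that $\frac{1+\varepsilon}{d}\le p\le\frac{\log d}{20d}$. Set
\[
h=\lceil d^{2/3}\rceil,\qquad t=5h+2,\qquad s=\lceil n^{1/10}\rceil,\qquad w=\lceil n/d^{12}\rceil,\qquad b=n/d^7 .
\]
A \textit{route} is a path in $Q^d$ of length between $1$ and $t$. There are at most $2nd^t$ routes, and $d^t=n^{o(1)}$.

\subsection{Auxiliary results}

We begin with the known results that we need. The first collects three statements of Erde, Kang and Krivelevich.

\begin{lem}[\cite{EKK}]\label{lem:EKK}
Let $\delta>0$ be fixed and let $p_0=(1+\delta)/d$. Then whp:
\begin{enumerate}
\item $Q^d_{p_0}$ contains a cycle of length $\Omega(n/(d^2\log d))$;
\item the largest component of $Q^d_{p_0}$, as a graph, has diameter $O(d^3)$;
\item every vertex of $Q^d$ is at Hamming distance at most $2$ from this component.
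\end{enumerate}
\end{lem}

The next two facts are standard. The first follows by applying the bounded differences inequality \cite{M} to the distance from $A$, and the second from the edge-isoperimetric inequality \cite{H}.

\begin{lem}\label{lem:iso}
\leavevmode
\begin{enumerate}
\item If $A,B\subseteq V(Q^d)$ are at distance at least $r$, then $|A||B|\le n^2e^{-r^2/d}$.
\item Any $m$ vertices of a hypercube span at most $\frac12m\log_2m$ of its edges.
\end{enumerate}
\end{lem}

Isolated vertices lie on no cycle, so they are always available for closing a path. We now show that they connect almost all of the cube. For every ordered pair $x,y$ of vertices at distance $1$, $2$ or $3$, fix a shortest path $P_{xy}$ between them in $Q^d$.

\begin{defn*}
Let $G$ be a spanning subgraph of $Q^d$. A vertex $x$ is \textit{good} if for every $y$ at distance $1$, $2$ or $3$ from $x$ there is a coordinate $i$ with $x_i=y_i$ such that all vertices of the translate $P_{xy}+e_i$ are isolated in $G$. Otherwise $x$ is \textit{bad}. We call $G$ \textit{porous} if at most $n/d^{13}$ vertices are within distance $h+1$ of a bad vertex.
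\end{defn*}

Observe that a good vertex $x$ has a neighbor in $Q^d$ that is isolated in $G$. Moreover, $x$ is joined to every $y$ as above by a path in $Q^d$ of length at most $5$ whose internal vertices are isolated in $G$.

\begin{lem}\label{lem:porous}
Whp $Q^d_p$ is porous.
\end{lem}

\begin{proof}
Fix $x$ and $y$ at distance $1$, $2$ or $3$. They agree in at least $d-3$ coordinates $i$. For each of these, the at most four vertices of $P_{xy}+e_i$ are all isolated with probability at least $(1-p)^{4d}\ge\frac12d^{-1/5}$. For two such coordinates $i\ne j$, a vertex of $P_{xy}+e_i$ and a vertex of $P_{xy}+e_j$ differ in both $i$ and $j$. Hence the events depend on disjoint sets of edges and are independent. It follows that
\[
\Prob(x\text{ is bad})\le d^3\left(1-\tfrac12d^{-1/5}\right)^{d-3}\le\exp\left(-\tfrac13d^{4/5}\right).
\]
A ball of radius $h+1$ has at most $(d+1)^{h+1}=\exp(O(d^{2/3}\log d))$ vertices. So the expected number of vertices within distance $h+1$ of a bad vertex is $o(n/d^{13})$, and Markov's inequality finishes the proof.
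\end{proof}

\begin{lem}\label{lem:routes}
Let $G$ be porous, and let $S$ and $T$ be disjoint sets, each consisting of $w$ non-isolated vertices of $G$. Then at least $w/2$ routes join $S$ to $T$, have an internal vertex, and have all their internal vertices isolated in $G$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:iso}, at most $n^2e^{-h^2/d}/w=o(w)$ vertices are at distance more than $h$ from $T$. Also, only $o(w)$ vertices are within distance $h+1$ of a bad vertex. Thus at least $w/2$ vertices $u\in S$ are of neither kind, and it suffices to find a suitable route from each of them.

Let $u=x_0,x_1,\dots,x_k$ be a shortest path in $Q^d$ from $u$ to $T$, so that $k\le h$. Each $x_j$ is good, and so it has a neighbor $z_j$ in $Q^d$ that is isolated in $G$. The vertices $z_j$ are within distance $h+1$ of $u$, so they are good as well. The distance between $z_j$ and $z_{j+1}$ is $1$ or $3$. Hence they are joined in $Q^d$ by a path of length at most $5$ consisting of isolated vertices of $G$. Concatenating these paths gives a walk from $z_0$ to $z_k$ of length at most $5h$. Extract a path from this walk and add the edges $uz_0$ and $z_kx_k$. Since $u$ and $x_k$ are not isolated, the result is a path, and its length is between $2$ and $5h+2=t$.
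\end{proof}

Next we show that many random routes can be added at almost no cost. The calculation is the usual second moment bound for a planted subgraph. What matters to us is its consequence for the circumference.

\begin{lem}\label{lem:plant}
Let $G\sim Q^d_p$, let $R_1,\dots,R_s$ be uniformly random routes, independent of each other and of $G$, and let $G^+=G\cup R_1\cup\dots\cup R_s$. Then:
\begin{enumerate}
\item the total variation distance between the distributions of $G^+$ and $G$ is at most $n^{-1/3}$;
\item whp $L(G^+)\le L(G)+n^{3/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the edge set of $R_1\cup\dots\cup R_s$. Given $H$, the graph $G^+$ is distributed as $Q^d_p$ conditioned to contain $H$. Therefore the density of the distribution of $G^+$ with respect to that of $G$ is
\[
f(\Gamma)=\E_H\left[\mathbf 1\{H\subseteq E(\Gamma)\}\,p^{-|H|}\right].
\]
If $H'$ is an independent copy of $H$, formed from routes $R'_1,\dots,R'_s$, then
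\[
\E f(G)^2=\E\,p^{|H\cup H'|-|H|-|H'|}=\E\,p^{-|H\cap H'|}\le\E\prod_{j=1}^sp^{-|H\cap E(R'_j)|}.
\]
The cube is edge-transitive, so a random route contains any given edge with probability at most $t/(nd/2)\le1/n$. Given $H$, which has at most $st$ edges, the factors in the last product are independent. Each factor is at most $p^{-t}\le d^t$, and it differs from $1$ with probability at most $st/n$. Hence
\[
\E f(G)^2\le\left(1+\frac{st\,d^t}{n}\right)^s\le1+n^{-4/5+o(1)}.
\]
The total variation distance equals $\frac12\E|f(G)-1|\le\frac12\sqrt{\E f(G)^2-1}$, and the first claim follows.

The circumference takes values in $[0,n]$, so the first claim gives $\E L(G^+)-\E L(G)\le n^{2/3}$. Since $G\subseteq G^+$, the random variable $L(G^+)-L(G)$ is non-negative. Now apply Markov's inequality.
\end{proof}

\subsection{Statement and proof of the main lemma}

\begin{defn*}
Let $C$ be a cycle of length more than $4$ in a graph $G$. A \textit{bump} of $C$ is a subpath $uxyv$ of $C$ such that $uv\in E(G)$ and both $x$ and $y$ have degree $2$ in $G$. To \textit{flatten} the bump is to replace it with the edge $uv$.
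\end{defn*}

The two ends of a bump have degree at least $3$, so distinct bumps of $C$ share no edge. They can therefore be flattened independently, and each flattening shortens the cycle by exactly two.

The proof of the following lemma is a local switching, in the spirit of Kesten's pattern theorem for self-avoiding walks \cite{Ke}. The point is that creating a bump has a completely predictable effect on the longest cycles.

\begin{lem}\label{lem:bumps}
Whp some longest cycle of $Q^d_p$ has at least $b$ bumps.
\end{lem}

\begin{proof}
For a spanning subgraph $G$ of $Q^d$, write $\mu(G)=\Prob(Q^d_p=G)$. If $L(G)>4$, let $\beta(G)$ be the largest number of bumps of a longest cycle of $G$. Let $\mathcal B$ be the family of porous graphs $G$ with $L(G)\ge n/d^3$ and $\beta(G)<b$. By Lemmas \ref{lem:EKK} and \ref{lem:porous}, and since the circumference is monotone, it is enough to prove that $\mu(\mathcal B)=o(1)$.

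Let $G\in\mathcal B$ and fix a longest cycle $C$ of $G$. There are at most $n/d^{13}$ bad vertices, so at least $n/(2d^3)$ edges $uv$ of $C$ have a good endpoint. For each such edge, choose a coordinate $i$ with $u_i=v_i$ for which $x=u+e_i$ and $y=v+e_i$ are isolated. Let $N$ be the path $uxyv$, and put $G'=G\cup N$. Exactly three edges were added, so
\begin{equation}\label{eq:weight}
\mu(G')=\left(\frac p{1-p}\right)^3\mu(G)\ge d^{-3}\mu(G).
\end{equation}

We claim that $N$ is a bump of every longest cycle of $G'$, and that $\beta(G')\le\beta(G)+1$. Replacing $uv$ with $N$ in $C$ shows that $L(G')\ge L(G)+2$. Thus every longest cycle $C'$ of $G'$ uses a new edge. As $x$ and $y$ have degree $2$ in $G'$, the cycle $C'$ contains all of $N$, and $N$ is a bump of $C'$. Flattening $N$ gives a cycle $C''$ in $G$ of length $L(G')-2\ge L(G)$, so $C''$ is a longest cycle of $G$. Any other bump of $C'$ shares no edge with $N$. It therefore avoids $x$ and $y$, and it is a bump of $C''$ in $G$. This proves the claim.

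Now consider all the pairs $(G,N)$ constructed above. If a graph $G'$ arises from one of them, then $\beta(G')\le b+1$. The path $N$ must be a bump of any fixed longest cycle of $G'$, and $N$ and $G'$ determine $G$. So each $G'$ arises from at most $b+1$ pairs. Summing \eqref{eq:weight} over the pairs, we obtain
\[
\frac n{2d^3}\cdot d^{-3}\mu(\mathcal B)\le\sum_{(G,N)}\mu(G\cup N)\le b+1 .
\]
Since $b=n/d^7$, this gives $\mu(\mathcal B)=O(1/d)$.
\end{proof}

\subsection{Proof of Theorem 2}

We recall the statement before proving it.

\begin{customthm}{2}
Let $\varepsilon>0$ be fixed and let $\frac{1+\varepsilon}{d}\le p\le\frac{\log d}{20d}$. Then whp $Q^d_p$ contains a cycle of length $\ell$ for every even $\ell\in\left[n/d^4,L(Q^d_p)\right]$.
\end{customthm}

\begin{proof}
Let $G$ and $G^+$ be as in Lemma \ref{lem:plant}. By the first part of that lemma, it suffices to show that whp $G^+$ contains cycles of all even lengths in $[n/d^4,L(G^+)]$.

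The same part of the lemma shows that Lemma \ref{lem:bumps} applies to $G^+$. Thus whp some longest cycle of $G^+$ has at least $b$ bumps, and flattening them gives all even lengths in $[L(G^+)-2b,L(G^+)]$. By the second part, whp
\[
L(G^+)-2b\le L(G)+n^{3/4}-2b\le L(G)-b .
\]
It remains to find in $G^+$ all even lengths $\ell\in[n/d^4,L(G)-b]$.

Expose $G$. Whp it is porous and has a longest cycle $C$ with at least $b$ bumps. Assume that this is the case, and fix $\ell$ in the remaining range. There are $L(G)$ subpaths of $C$ of length $\ell$, and each bump lies in $\ell-2$ of them. So one of these subpaths, say $P$, contains at least
\[
\frac{b(\ell-2)}{L(G)}\ge\frac n{2d^{11}}\ge2w
\]
bumps. Let $S$ be the set of $w$ vertices immediately preceding $P$ on $C$, and let $T$ be the set of $w$ vertices immediately following it. Since $\ell+2w+1\le L(G)$, the sets $S$, $V(P)$ and $T$ are disjoint.

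Say that a route \textit{closes} $P$ if it has the properties listed in Lemma \ref{lem:routes} for these $S$ and $T$. Suppose that one of the planted routes closes $P$. Its internal vertices are isolated in $G$, so they avoid $C$. Start at its end in $S$, follow $C$ through $P$ up to its end in $T$, and return along the route. This is a cycle of $G^+$ that contains $P$, and its length is an even number between $\ell$ and $\ell+2w+t$. Flattening at most $w+t/2\le2w$ of the bumps in $P$ turns it into a cycle of length exactly $\ell$.

By Lemma \ref{lem:routes}, a uniformly random route closes $P$ with probability at least $w/(4nd^t)=n^{-o(1)}$. The planted routes are independent of $G$, so the probability that none of them closes $P$ is at most
\[
\left(1-n^{-o(1)}\right)^s\le\exp\left(-n^{1/10-o(1)}\right).
\]
A union bound over the at most $n$ values of $\ell$ completes the proof.
\end{proof}

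\section{A shallow tree closes a long path}

For cycles that use only a small part of the cube, we can afford to reserve the tree of \cite{FK} in advance. The path and the tree will lie in two parallel subcubes, and a third subcube will supply detours that correct the length. A division into subcubes and the lengthening of edges by detours are also used in \cite{ADEKKL2}.

\begin{customthm}{3}
Let $\varepsilon>0$ be fixed and let $p\ge\frac{1+\varepsilon}{d}$. Then whp $Q^d_p$ contains a cycle of length $\ell$ for every even $\ell\in\left[d^{15},n/d^4\right]$.
\end{customthm}

\begin{proof}
Set
\[
p_1=\frac{1+\varepsilon/2}{d-2},\qquad p_2=\frac{\varepsilon}{3d},\qquad W=d^{10}.
\]
Since $p_1+p_2\le p$, we may assume that $Q^d_p$ contains $G_1\cup G_2$, where $G_1\sim Q^d_{p_1}$ and $G_2\sim Q^d_{p_2}$ are independent. Let $Q_0$, $Q_1$ and $Q_2$ be the $(d-2)$-dimensional subcubes in which the last two coordinates are $00$, $10$ and $01$, respectively. For $v\in Q_0$, denote its neighbors in $Q_1$ and $Q_2$ by $v'$ and $v''$.

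Expose $G_1[Q_0]$ and $G_1[Q_1]$. By Lemma \ref{lem:EKK}, whp $G_1[Q_0]$ contains a path $P=v_0v_1\dots v_m$ with $m\ge n/d^4$. By the same lemma, whp a breadth first search tree $T$ of the largest component of $G_1[Q_1]$ has depth at most $d^4$, and every vertex of $Q_1$ is within distance $2$ of $T$. Assume that these events hold.

For every $v\in V(P)$, fix a path $A_v$ in $Q^d$ that goes from $v$ to $v'$ and then reaches $T$ in at most two steps inside $Q_1$. Call $v$ an \textit{anchor} if $A_v\subseteq G_2$. Any two anchors are joined in $G_1\cup G_2$, by way of $T$, by a path of length at most $2d^4+6\le W$ whose internal vertices lie in $Q_1$.

We claim that whp there is an anchor among every $W$ consecutive vertices of $P$. The paths $A_u$ and $A_v$ can share an edge only if $u$ and $v$ are within distance $4$, and a ball of radius $4$ has at most $d^4$ vertices. So among any $W$ vertices of $P$ we can greedily find $d^6$ whose paths are pairwise edge-disjoint. These are anchors independently, each with probability at least $p_2^3\ge d^{-4}$. The probability that none of them is an anchor is at most $e^{-d^2}=o(1/n)$, and the claim follows from a union bound.

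Next consider the $d^{14}$ vertex-disjoint edges $v_{W+2r}v_{W+2r+1}$, where $0\le r<d^{14}$. Say that such an edge $uv$ has a \textit{detour} if the path $uu''v''v$ lies in $G_1$. These paths are vertex-disjoint and their edges have not been exposed. Each is present with probability $p_1^3\ge d^{-3}$, so by Chernoff's inequality whp at least $2W$ of the edges have detours.

Now let $\ell\in[d^{15},n/d^4]$ be even. Choose anchors $v_i$ and $v_j$ with $i<W$ and $\ell-2W\le j<\ell-W$. Follow $P$ from $v_i$ to $v_j$, and return to $v_i$ through $Q_1$. This gives a cycle of even length between $\ell-3W$ and $\ell$ that avoids $Q_2$. Since $W+2d^{14}\le\ell-2W$, the cycle contains all the edges with detours. Replacing at most $3W/2$ of them with their detours yields a cycle of length $\ell$.
\end{proof}

\section{All short lengths occur}

As in the treatment of very short cycles in \cite{ADEKKL2}, we form a cycle from two paths with matching endpoints in parallel subcubes. The paths used there are monotone, which restricts their length. We find ours by depth first search, following Krivelevich and Sudakov \cite{KS}, and match the endpoints by a second moment argument.

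\begin{customthm}{4}
Let $\varepsilon>0$ be fixed and let $p\ge\frac{1+\varepsilon}{d}$. Then whp $Q^d_p$ contains a cycle of length $\ell$ for every even $\ell\in\left[4,d^{15}\right]$.
\end{customthm}

By monotonicity we may take $p=(1+\varepsilon)/d$. Put $m=\lceil(\log d)^2\rceil$ and $a=d-m-1$. The theorem will follow from the next lemma.

\begin{lem}\label{lem:short}
For every integer $1\le k\le d^{15}$, the graph $Q^{a+1}_p$ contains a cycle of length $2k+2$ with probability at least $d^{-56}$.
\end{lem}

\begin{proof}
Let $M=d^{16}$ and fix an ordering $x_1,x_2,\dots$ of $V(Q^a)$. For $u\in V(Q^a)$, we define a depth first search $\mathcal D_u$ on $Q^a_p$. It maintains a set of finished vertices and a stack that spans an open path. All other vertices are undiscovered.

If the stack is empty, the search pushes the first undiscovered vertex of the sequence $u+x_1,u+x_2,\dots$. Otherwise it queries, in the order of the coordinates, the previously unqueried edges from the top of the stack to undiscovered vertices. As soon as one of them is open, it pushes the new vertex. If none is open, the top vertex becomes finished. The search \textit{succeeds} when the stack has $k+1$ vertices, and it then outputs the bottom and the top of the stack. It \textit{fails} if $M$ vertices are finished before this happens. In either case it makes at most $2Md$ queries.

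We first show that $\mathcal D_u$ fails with probability $o(1)$. At the moment of failure at most $M+k$ vertices have been discovered, so at most $M+k=(1+o(1))M$ queries have had a positive answer. Every edge from a finished vertex to an undiscovered one has been queried. By Lemma \ref{lem:iso}, the number of these edges is at least
\[
aM-(M+k)\log_2(M+k)\ge(1-\varepsilon/4)Md .
\]
The answers are independent trials with success probability $p$, and the expected number of successes in $(1-\varepsilon/4)Md$ such trials is at least $(1+\varepsilon/2)M$. Chernoff's inequality now gives the assertion.

View $Q^{a+1}$ as two copies of $Q^a$ joined by a perfect matching. In \textit{experiment} $u$ we run $\mathcal D_u$ in both copies. If both searches succeed and output the same pair of vertices, we also query the two matching edges at these vertices. Let $E_u$ be the event that the searches succeed with the same output and that both matching edges are open. This event produces a cycle of length $2k+2$.

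The bottom of the stack is always one of $u+x_1,\dots,u+x_M$, so $\mathcal D_u$ has at most $M2^a$ possible outputs. The two searches are independent and identically distributed, and each succeeds with probability at least $1/2$. By the Cauchy--Schwarz inequality, $\Prob(E_u)\ge p^2/(4M2^a)$. If $X$ denotes the number of events $E_u$ that occur, then
\[
\lambda:=\E X\ge\frac{p^2}{4M}\ge d^{-19}.
\]

Each experiment queries at most $q:=d^{18}$ edges. Fix a possible transcript $\tau$ of experiment $u$, meaning its sequence of queries and answers, and let $F$ be the set of edges queried in $\tau$. The event that $\tau$ occurs depends only on the edges in $F$. For any $v\in V(Q^a)$, let $A_v$ be the event that experiment $v$ queries an edge of $F$. Both $A_v$ and $E_v\setminus A_v$ are determined by the edges outside $F$: run experiment $v$ until it ends or is about to query an edge of $F$. Consequently,
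\[
\Prob(E_v\mid\tau)\le\Prob(A_v)+\Prob(E_v\setminus A_v)\le\Prob(A_v)+\Prob(E_v).
\]
Experiment $v$ is the translate of experiment $0$ by $v$. Also, for a fixed edge $e$, any edge equals $e+v$ for at most two values of $v$. Hence
\[
\sum_v\Prob(A_v)\le\sum_{e\in F}\sum_v\Prob(\text{experiment $0$ queries }e+v)\le2q|F|\le2q^2 .
\]
Thus $\E[X\mid\tau]\le\lambda+2q^2$. The event $E_u$ is determined by the transcript of experiment $u$, and so $\E X^2=\sum_u\E[X\mathbf 1_{E_u}]\le\lambda(\lambda+2q^2)$. We conclude that
\[
\Prob(X>0)\ge\frac{(\E X)^2}{\E X^2}\ge\frac{\lambda}{\lambda+2q^2}\ge d^{-56}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 4]
Partition $Q^d$ into $2^m$ subcubes of dimension $a+1$. They are percolated independently, so by Lemma \ref{lem:short} a given even length in $[4,d^{15}]$ is missing from all of them with probability at most $\exp(-2^md^{-56})$. Since $2^m$ grows faster than any power of $d$, this is $o(d^{-15})$, and a union bound finishes the proof.
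\end{proof}

The intervals in Theorems 2, 3 and 4 cover $[4,L(Q^d_p)]$, so Theorem 1 follows.

\section{Concluding remarks}

We have shown that for every constant $c>1$ the set of cycle lengths of $Q^d_{c/d}$ is typically determined by a single number, the circumference. The proof uses no information about this number apart from the crude lower bound in Lemma \ref{lem:EKK}.

The upper bound on $p$ in Theorem 1 is needed only in Lemma \ref{lem:porous}, and we have not optimized the constant $1/20$. Some bound of logarithmic order is inherent in our method, because for larger $pd$ most vertices have no isolated neighbor in the cube. For $pd\to\infty$, the result of \cite{ADEKKL2} gives all even lengths up to $(1-o(1))2^d$. We expect that $Q^d_p$ is typically weakly even-pancyclic for all $p\ge(1+\varepsilon)/d$, but the remaining range seems to require a different way of shortening a longest cycle by two.

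It would also be interesting to know whether $G(n,c/n)$ typically contains all lengths from a slowly growing function up to its circumference for every $c>1$, as it does for large $c$ by \cite{A1}. There the expected number of cycles of any fixed length is bounded, so Lemma \ref{lem:bumps} has no direct analogue.

\end{document}
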